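\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\DD}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Unitary Pairwise Boosts on the Celestial Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the pairwise little group of two massless charges, boosts included, can act unitarily on their cloud of soft photons. Let $\rho(L)$ be a non-decreasing bound on the fluctuations of the photon field at transverse momentum $\ee^{-L}$, in units of the vacuum fluctuations. We prove that a cloud obeying this bound, with the memory required by Gauss' law and with unitary translations and pairwise boosts, exists if and only if $\int^\infty \DD L/(L\rho^2)$ converges. Every Faddeev-Kulish cloud fails this test. We construct clouds which pass it. They are irreducible, have finite positive energy and need no infrared cutoff, and their photon number has the Sudakov double logarithm. Inducing from them gives unitary Poincar\'e representations, which we classify by a pairwise helicity and a real pairwise boost weight. The non-unitary weight proposed in arXiv:2106.00084 is recovered as the width of the boost spectrum of a regulated coherent cloud. Electric and magnetic charges are treated together.
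\end{abstract}

\section{Introduction}
Charged particles remain tied to the electromagnetic field at arbitrarily late times, so their asymptotic states need not transform as products of Wigner's representations. For an electric charge and a monopole, Zwanziger \cite{Zwanziger} found the correction: it is a character of the group of rotations which fixes both momenta. Lippstreu \cite{Lippstreu} observed that the group which fixes two massless \textit{directions} is larger, as it also contains the boosts along their common axis. That work proposed that each pair of massless charges is accompanied by a pairwise celestial state, made of soft photons, which transforms with a character of the larger group. Matching to known infrared divergences \cite{APRS} gave a boost weight that is imaginary and proportional to the logarithm of the infrared cutoff. The resulting law is neither unitary nor independent of the cutoff, and both problems were left open. Moreover the pairwise state was postulated, and not built out of photons. This leaves a prior question:

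\medskip
\noindent\textit{Can the photon cloud of two massless charges carry a unitary action of their pairwise little group?}
\medskip

In this paper we show that it can, and we find exactly how much the cloud has to fluctuate for this to happen. Suppose that the standard deviation of the field at transverse momentum $k_T=\ee^{-L}$ is at most $\rho(L)$ times its vacuum value, with $\rho$ non-decreasing. Our main result is that such a cloud, with unitary translations and pairwise boosts, exists if and only if
\begin{equation}
\int_1^\infty\frac{\DD L}{L\,\rho(L)^2}<\infty .\label{criterion}
\end{equation}
Coherent states have $\rho=1$. Hence no Faddeev-Kulish dressing has the symmetry on which the proposal rests, however its cutoff is chosen. The failure is only marginal: $\rho^2=\ln L$ is not enough, but $\rho^2=(\ln L)^{1+\epsilon}$ is. Whenever (\ref{criterion}) holds we construct an irreducible cloud of finite energy which has the symmetry. From it we obtain a unitary, cutoff independent form of the pairwise transformation law, and we prove that a helicity and a real boost weight are its only labels. For three or more massless charges we also construct unitary positive energy representations, and show that the pairwise boost weights can then be removed.

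Pairwise representations have been developed in several directions. Their modern formulation is due to \cite{Csaki1,Csaki2}, their relation to dressed states was found in \cite{Csaki3}, and their topological origin was explained in \cite{MoulandTong}. The closest work to ours on the boost weight is that of Alessio and Arzano \cite{AA}, who extended it to massive particles and related it to the classical ``scoot'' of \cite{GrallaLobo}. In \cite{Lippstreu,AA} the weight is assigned to the matter states, and no action on the radiation field is constructed. Recent work also describes dressed states through representations of asymptotic symmetry groups \cite{DH,BMMOP}.

The description of photon clouds by coherent states goes back to Chung, Kibble, and Faddeev and Kulish (FK) \cite{Chung,Kibble,FK}. Roepstorff \cite{Roepstorff} determined when such states admit translations with positive energy. A charged sector breaks the Lorentz transformations which move its asymptotic flux \cite{FMS,Buchholz}, and covariance can be recovered by integrating over a Lorentz orbit of sectors \cite{BSW}. The obstruction we find is of a different kind, because the pairwise boost leaves the flux unchanged. For massless charges, Prabhu, Satishchandran and Wald \cite{PSW} showed that the required memory is not square integrable, and concluded under their fall-off conditions that the dressed states have infinite energy. The orbit representations of \cite{PS} are accordingly restricted to square integrable memories. Our construction treats the singular memory which massless charges actually have.

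We borrow three ideas. The use of a product over momentum shells, with large fluctuations but summable energy, is due to Kraus, Polley and Reents \cite{KPR}; see also \cite{Kunhardt,CD}. They used it to erase the distinction between memories, whereas we must keep the memory sharp. Producing almost invariant vectors by averaging over long intervals is the familiar device of F\o lner \cite{Folner}. Our lower bound is a logarithmic capacity estimate of the type behind the Mermin-Wagner theorem \cite{MW}.

We proceed as follows. Section \ref{s:mot} computes the boost spectrum of two coherent clouds and locates the difficulty. Section \ref{s:back} collects the background we need. In Section \ref{s:main} we prove the criterion (\ref{criterion}). In Section \ref{s:reps} we construct and classify the pairwise representations. Section \ref{s:comp} compares them with earlier descriptions and lists what remains open.

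\section{Motivation: The boost spectrum of a photon cloud}\label{s:mot}
Consider a massless particle with electric and magnetic charges $(e,g)\neq(0,0)$ moving along $n_1=(1,0,0,1)$, and one with charges $(-e,-g)$ moving along $n_2=(1,0,0,-1)$. The signature is mostly minus. We label photons by the Lund co-ordinates \cite{Lund}
\begin{equation}
k^\mu=k_T(\cosh y,\cos\phi,\sin\phi,\sinh y),\qquad k_T=\ee^{-L},\qquad \omega=k^0=\ee^{-L}\cosh y ,
\end{equation}
where the unit of energy is arbitrary. We use the polarization vectors
\begin{equation}
\varepsilon_1^\mu=(\sinh y,0,0,\cosh y),\qquad \varepsilon_2^\mu=(0,-\sin\phi,\cos\phi,0),
\end{equation}
and write a one-photon wavefunction as $h^\mu=4\pi^{3/2}k_T^{-1}(h_1\varepsilon^\mu_1+h_2\varepsilon^\mu_2)$. The invariant measure is $\DD^3k/(16\pi^3\omega)$, and $\DD^3k/\omega=k_T^2\,\DD L\,\DD y\,\DD\phi$. The norm on the one-photon space $\hh$ is therefore
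\begin{equation}
\|h\|^2=\int\DD L\,\DD y\,\DD\phi\,\big(|h_1|^2+|h_2|^2\big).
\end{equation}
A translation multiplies $h$ by $\ee^{ik\cdot a}$. A rotation about the axis shifts $\phi$, and the boost $\ee^{-itK}$ along the axis acts as $(u_th)(L,y,\phi)=h(L,y-t,\phi)$.

Weinberg's soft factor \cite{Weinberg} for the pair is
\begin{equation}
e\left(\frac{n_1^\mu}{n_1\cdot k}-\frac{n_2^\mu}{n_2\cdot k}\right)=\frac{2e}{k_T}\,\varepsilon_1^\mu ,
\end{equation}
and the magnetic charges add $2g\,\varepsilon_2^\mu/k_T$. In our components it is a constant vector,
\begin{equation}
m=\frac{(e,g)}{2\pi^{3/2}},\qquad \kappa:=2\pi|m|^2=\frac{e^2+g^2}{2\pi^2}.\label{memory}
\end{equation}
This is the memory which Gauss' law requires of the cloud when there is no flux at spatial infinity \cite{PSW}. It is invariant under the pairwise boost. An FK cloud is a coherent state $\ket f$ with $f=m\chi$, where the cutoff function $\chi$ tends to $1$ as $L\to\infty$ at fixed $y$. For real $f,f'\in\hh$ the normalized coherent states obey
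\begin{equation}
\ee^{-itK}\ket f=\ket{u_tf},\qquad \braket{f|f'}=\ee^{-\frac12\|f-f'\|^2}>0 .\label{overlap}
\end{equation}

First let $\chi$ be the indicator function of the region $\omega\le E$, $0\le L\le\ell$, where $E>1$ and $\ell=\ln(1/\Lambda_{IR})$. At each $L$ this is an interval in $y$, and a boost moves both of its ends by $t$. Thus $\|u_tf-f\|^2=2\kappa\ell|t|$ and
\begin{equation}
\bra f\ee^{-itK}\ket f=\ee^{-\kappa\ell|t|},\qquad |t|\le 2\operatorname{arccosh}E .\label{cauchy}
\end{equation}
As $E\to\infty$ the distribution of $K$ becomes a Cauchy distribution of half-width $\kappa\ell$. For $g=0$ and two opposite unit charges, the weight found in \cite{Lippstreu} is
\begin{equation}
\triangle_{12}=\frac{ie^2}{2\pi^2}\ln\Lambda_{IR}=-i\kappa\ell ,\label{width}
\end{equation}
so that (\ref{cauchy}) equals $\ee^{-i\triangle_{12}t}$ for $t>0$. The non-unitary weight is thus, normalization included, the position of a pole in the spectral density of a self-adjoint operator. It is a width and not an eigenvalue. It measures the failure of the cloud to be boost invariant, much as the rapidity anomalous dimension does in factorization theorems \cite{CS}.

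The width can be reduced by softening the edges of the cloud. The energy is $\kappa\int\DD L\,\DD y\,\omega\chi^2$, and $\omega$ is of order one at $|y|=L$, so the edges must lie inside the wedge $|y|<L$. Take $\chi=\max(0,1-|y|/Y)$ with $Y=L-2\ln L$ and $1\le L\le\ell$. The energy is then at most $\kappa\int_1^\infty\DD L/L^2$, while
\begin{equation}
\bra fK^2\ket f=\|\partial_yf\|^2=2\kappa\int_1^\ell\frac{\DD L}{Y(L)}\sim2\kappa\ln\ln\frac1{\Lambda_{IR}} .
\end{equation}
The divergence is now very slow. We will see that no coherent state removes it, but that it disappears if the positions of the edges are themselves placed in a superposition.

\section{Review of background material}\label{s:back}
\subsection{Photon sectors and their memory}
Let $\cD$ be the Poincar\'e invariant space of $h\in\hh$ with $\omega^{-1/2}h\in\hh$. It contains the wavefunctions of all locally smeared field strengths. Let $\cD_1\subset\cD$ consist of the smooth wavefunctions with compact support in $k\ne0$, and let $\cD_0\subset\cD_1$ consist of those whose support also avoids the axis. For $h\in\cD_1$ the components are $O(k_T)$, so they are integrable with respect to $\DD L\,\DD y\,\DD\phi$.

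A \textit{representation of the photon field} is a family of unitaries $W(h)$, $h\in\cD$, with
\begin{equation}
W(h)W(h')=\ee^{-i\operatorname{Im}\ip h{h'}}W(h+h'),\qquad W(\lambda h)=\ee^{i\lambda\Phi(h)}\quad(\lambda\in\RR),\label{weyl}
\end{equation}
where $\Phi(h)$ is self-adjoint. Inner products are antilinear in the first entry. In Fock space $\Phi(h)=a(h)+a^\dagger(h)$. A \textit{sector} is an irreducible representation. A subgroup of the Poincar\'e group, acting on $\hh$ by $u$, is \textit{implemented} if it has a strongly continuous unitary representation $U$ with $UW(h)U^{-1}=W(uh)$.

As in \cite{Buchholz}, we read off the memory from a scaling limit. Put $h_s(L,y,\phi)=h(L-s,y,\phi)$. This is a dilation, so it commutes with Lorentz transformations. We say that a unit vector $\Omega$ \textit{has memory} $m$ if
\begin{equation}
\lim_{s\to\infty}\ip\Omega{\Phi(h_s)\Omega}=2\re\ip hm,\qquad h\in\cD_0 .\label{meanmem}
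\end{equation}
We say that a representation has \textit{sharp memory} $m$ if, in the weak operator topology,
\begin{equation}
\lim_{s\to\infty}W(h_s)=\ee^{-\frac12\|h\|^2}\,\ee^{2i\re\ip hm}\,\mathbf 1,\qquad h\in\cD_1 .\label{sharpmem}
\end{equation}
The first factor is the vacuum value. Equation (\ref{sharpmem}) says that at low frequencies every state looks like the vacuum displaced by the soft factor.

Let $\rho:\RR\to[1,\infty)$ be a non-decreasing function of $L$. We say that $\Omega$ has \textit{fluctuations bounded by} $\rho$ if it lies in the domain of $\Phi(h)$ and
\begin{equation}
\|\Phi(h)\Omega\|^2-\ip\Omega{\Phi(h)\Omega}^2\le\|\rho h\|^2,\qquad h\in\cD_0 .\label{fluct}
\end{equation}
A coherent sector is given on Fock space by $W_f(h)=\ee^{2i\re\ip hf}W_{\rm Fock}(h)$, where $f$ need not be normalizable. Its reference vector satisfies (\ref{fluct}) with $\rho=1$. Two coherent sectors are equivalent if and only if $f-f'\in\hh$ \cite{Roepstorff}.

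\subsection{Infinite tensor products}\label{s:itp}
Given Hilbert spaces with unit vectors $\Psi_n$, their product \cite{vN} is the closed span of the product vectors which differ from $\Omega=\bigotimes_n\Psi_n$ in finitely many factors. We use two facts about it.

(1) Suppose that the unitaries $V_n$ satisfy
\begin{equation}
\sum_n\big|1-\ip{\Psi_n}{V_n\Psi_n}\big|<\infty .\label{sumtest}
\end{equation}
Then the partial products of the $V_n$ and of their adjoints converge strongly, and define a unitary $\bigotimes_nV_n$. Indeed $\|(V_{M+1}\otimes\dots\otimes V_N-1)\Omega\|^2$ is at most twice the tail $n>M$ of (\ref{sumtest}), and the same bound holds on the other product vectors once $M$ is large. Algebraic relations between the factors pass to the limit. If the $V_n$ depend continuously on a parameter and (\ref{sumtest}) converges locally uniformly, then the limit is strongly continuous.

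(2) The operators which act on single factors form an irreducible set. Indeed $\Omega$ is cyclic for them, and the projection onto $\Omega$ is a strong limit of their products.

\subsection{The pairwise little group}\label{s:lg}
The matrix $\Lambda=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\mathbb C)$ acts on the direction $z=\ee^{i\phi-y}$ by $\Lambda z=(az+b)/(cz+d)$. It acts transitively on the space $X$ of pairs $x=(z_1,z_2)$ with $z_1\ne z_2$, and preserves the measure $\DD^2z_1\DD^2z_2/|z_{12}|^4$. The little group $\LG$ of $(0,\infty)$ consists of the matrices $\operatorname{diag}(A,A^{-1})$. Writing $A^2=\ee^{i\theta-t}$, this is a rotation $\ee^{-i\theta J}$ times a boost $\ee^{-itK}$. Its unitary characters are
\begin{equation}
\ee^{-i\sigma\theta-i\triangle t}=\left(\frac{\bar A}{|A|}\right)^{2\sigma}|A|^{2i\triangle},\qquad \sigma\in\tfrac12\mathbb Z,\quad\triangle\in\RR .\label{char}
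\end{equation}
We use the standard boost and Wigner transformation of \cite{Lippstreu},
\begin{equation}
S_x=\begin{pmatrix}z_2&z_1/z_{21}\\1&1/z_{21}\end{pmatrix},\qquad
\Lambda_W:=S_{\Lambda x}^{-1}\Lambda S_x=\begin{pmatrix}j_2&0\\0&j_2^{-1}\end{pmatrix},\qquad j_i:=cz_i+d .\label{wigner}
\end{equation}
We also need the following form of Mackey's theorem \cite{Mackey,Varadarajan}. Let a Lie group $G$ act transitively on $X$ with stabilizer $G_0$. Every measurable phase obeying $c(\gamma\gamma',x)=c(\gamma,\gamma'x)\,c(\gamma',x)$ is, up to a factor $b(\gamma x)/b(x)$, a continuous character of $G_0$ evaluated on the Wigner transformation. This character is unique.

\section{Sectors with an unbroken pairwise boost}\label{s:main}
We can now state the criterion precisely.

\begin{result}\label{r:1}
Let $m\neq0$ be given by (\ref{memory}), and let $\rho\ge1$ be non-decreasing.

(a) Suppose that a representation of the photon field contains a vector with memory $m$ and with fluctuations bounded by $\rho$. If the time translations and the pairwise boosts are implemented, then (\ref{criterion}) holds.

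(b) Suppose that (\ref{criterion}) holds. Then there is a sector $W_0$, on a separable Hilbert space $\cH_0$, which contains such a vector $\Omega$ and has the following properties.
\begin{enumerate}
\item[(i)] The group $\LG\ltimes\RR^4$ is implemented by a representation $U_0$ whose momentum spectrum lies in the closed forward cone.
\item[(ii)] The sector has sharp memory $m$.
\item[(iii)] $J\Omega=0$ and $\ip\Omega{K\Omega}=0$. The expectation values of $P^0$ and $K^2$ in $\Omega$ are finite, and the construction can make them as small as desired.
\item[(iv)] The mean number of photons in $\Omega$ with $k_T\ge\ee^{-\ell}$ is $\kappa\ell^2(1+o(1))$ as $\ell\to\infty$.
\end{enumerate}
\end{result}

Part (a) assumes neither irreducibility nor positivity of the energy, and it uses only test functions in $\cD_0$. We prove it in Section \ref{s:nec}. Part (b) is proved in Sections \ref{s:shell} and \ref{s:prod}.

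\subsection{Necessity of the criterion}\label{s:nec}
Memory requires the mean field to be of order one near $y=0$. Time translations require it to be small for $y>L$. The following estimate gives the minimal cost of interpolating between the two.

\begin{lemma}
Let $v(L,y,\phi)$ be locally square integrable, and let $t>0$. Suppose that
\begin{equation}
\int_{\omega\ge1}\frac{|v|^2}{\rho^2}<\infty,\qquad \int\frac{|u_{-t}v-v|^2}{\rho^2}<\infty,\label{twobounds}
\end{equation}
and that $\liminf_{s\to\infty}|\ip{h_s}v|>0$ for some $h\in\cD_0$. Then (\ref{criterion}) holds.
\end{lemma}

\begin{proof}
Let $h$ be supported in $|L|,|y|\le R$. For fixed $L\ge1$, and with the integral over $\phi$ understood, define
\begin{equation}
\mathcal A(L)=\int_{-R}^R\DD y\,|v|^2,\qquad \mathcal B(L)=\int\DD y\,|v(y+t)-v(y)|^2,\qquad \mathcal C(L)=\int_{L+1}^\infty\DD y\,|v|^2 .
\end{equation}
Since $y\ge L+1$ implies $\omega\ge1$, both $\mathcal B/\rho^2$ and $\mathcal C/\rho^2$ are integrable over $L$. Let $N$ be the least integer with $Nt\ge L+R+1$. Writing $v(y)$ as a telescoping sum and using the Cauchy-Schwarz inequality gives
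\begin{equation}
|v(y)|^2\le2|v(y+Nt)|^2+2N\sum_{j=0}^{N-1}|v(y+jt+t)-v(y+jt)|^2 .
\end{equation}
We integrate this over $|y|\le R$. Each point lies in at most $1+2R/t$ of the shifted intervals, so
\begin{equation}
\mathcal A(L)\le2\,\mathcal C(L)+2N(1+2R/t)\,\mathcal B(L).
\end{equation}
As $N/L$ is bounded, we conclude that $\int_1^\infty\DD L\,\mathcal A/(L\rho^2)<\infty$.

On the other hand $|\ip{h_s}v|^2\le\|h\|^2\int_{s-R}^{s+R}\mathcal A\,\DD L$. Hence the integral of $\mathcal A$ over any sufficiently distant interval of length $2R$ exceeds a fixed $c>0$. Take consecutive intervals of this kind, with upper ends $L_j=L_0+2Rj$. Because $L\rho^2$ is increasing,
\begin{equation}
\int_1^\infty\frac{\mathcal A\,\DD L}{L\rho^2}\ge c\sum_{j\geq 0}\frac1{L_j\,\rho(L_j)^2}\ge\frac c{2R}\int_{L_0}^\infty\frac{\DD L}{L\rho^2}.
\end{equation}
The last integral is therefore finite.
\end{proof}

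It remains to derive (\ref{twobounds}) from the hypotheses of (a). Let a self-adjoint operator $O$ have means $o,o'$ and standard deviations $d,d'$ in two unit vectors $\Omega,\Omega'$. Then
\begin{equation}
|o-o'|\,|\ip\Omega{\Omega'}|=\big|\ip\Omega{(O-o')\Omega'}-\ip{(O-o)\Omega}{\Omega'}\big|\le d+d' .\label{means}
\end{equation}
Let $U$ implement either a boost $u=u_t$ or a time translation $u=\ee^{i\omega\tau}$. By continuity there is a $t_*>0$ such that $|\ip\Omega{U^{-1}\Omega}|\ge\frac12$ for $|t|,|\tau|\le t_*$. In both cases $u$ preserves $\cD_0$ and $\|\rho uh\|=\|\rho h\|$. The mean field $F(h)=\ip\Omega{\Phi(h)\Omega}$ is real linear by (\ref{weyl}). Applying (\ref{means}) to $O=\Phi(h)$ and $\Omega'=U^{-1}\Omega$, we find
\begin{equation}
|F(uh-h)|\le4\|\rho h\|,\qquad h\in\cD_0 .\label{Fbound}
\end{equation}
On any compact set of momenta off the axis, $\ee^{i\omega\tau}-1$ has a smooth bounded inverse for small $\tau\neq0$. So (\ref{Fbound}) shows that $F$ is locally bounded in the norm of $\hh$, and we may write $F(h)=2\re\ip hv$ with $v$ locally square integrable. By duality (\ref{Fbound}) then reads
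\begin{equation}
\|\rho^{-1}(u_{-t}v-v)\|\le2,\qquad \|\rho^{-1}(\ee^{-i\omega\tau}-1)v\|\le2 .
\end{equation}
The first of these is the second bound in (\ref{twobounds}). The average of $|\ee^{-i\omega\tau}-1|^2$ over $0\le\tau\le t_*$ is $2-2\sin(\omega t_*)/(\omega t_*)$, which has a positive lower bound on $\omega\ge1$. This gives the first bound in (\ref{twobounds}). Finally, choose $h$ with $\re\ip hm\ne0$. Then (\ref{meanmem}) supplies the last hypothesis of the Lemma, and part (a) follows.

For coherent clouds we get slightly more. Suppose that $W_f$ has memory $m$ and admits time translations. Then the first bound in (\ref{twobounds}) holds with $v=f$ and $\rho=1$. Since (\ref{criterion}) fails, the Lemma forces
\begin{equation}
\|u_tf-f\|=\infty\qquad\text{for every }t\ne0 .\label{FKbroken}
\end{equation}
Every pairwise boost therefore carries an FK cloud to an inequivalent sector with the same memory. The cloud $f=m$ with no cutoff at all is boost invariant, but it violates the first bound and so does not admit time translations.

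\subsection{The cloud in a single shell}\label{s:shell}
Now assume (\ref{criterion}), and put $\rho_n=\rho(2^n)$. Monotonicity gives $\sum_n\rho_n^{-2}<\infty$. We choose a sequence $\delta_n\to0$ with
\begin{equation}
\delta_n\ge\frac1n,\qquad\sum_n(\delta_n\rho_n)^{-2}<\infty .
\end{equation}
One choice is the larger of $1/n$ and $(\sum_{j\ge n}\rho_j^{-2})^{1/4}$. We then define
\begin{equation}
r_n=\delta_n2^n,\qquad w_n=\min(\delta_n\rho_n,\,r_n),\qquad E_n=\kappa\,2^n\ee^{-r_n}.
\end{equation}
Here $r_n$ will be the width of the edge of the cloud, $w_n$ the uncertainty in its position, and $E_n$ a bound on its energy. Since $r_n\ge2^n/n$, we have
\begin{equation}
\sum_nw_n^{-2}<\infty,\qquad\sum_nE_n<\infty .\label{sums}
\end{equation}
Fix $n_0$ so large that for $n\ge n_0$
\begin{equation}
\delta_n\le\tfrac18,\qquad1+8\kappa\delta_n\rho_n^2\le\rho_n^2 .\label{n0}
\end{equation}
This is possible because $\delta_n\to0$ and $\rho_n\to\infty$.

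Let $\hh_n$ be the space of wavefunctions supported in the shell $2^n\le L<2^{n+1}$. It is contained in $\cD$. It is invariant under $\LG\ltimes\RR^4$, which is the reason for using shells in $k_T$ rather than in frequency. In this shell let $f_n=m\chi_n$, where $\chi_n=1$ for $|y|\le L-3r_n$, $\chi_n=0$ for $|y|\ge L-2r_n$, and $\chi_n$ is linear in $y$ in between. Write $f_{n,t}=u_tf_n$. For $|t|\le w_n$,
\begin{gather}
f_{n,t}=m\ \text{ if }|y|\le L-4r_n,\qquad f_{n,t}=0\ \text{ if }|y|\ge L-r_n,\label{support}\\
\|f_{n,t}-f_n\|^2\le w_n^2\|\partial_yf_n\|^2=\frac{2\kappa w_n^2}{\delta_n}\le2\kappa\delta_n\rho_n^2 .\label{shift}
\end{gather}
Moreover $2\ee^{-L}\sinh(L-r_n)\le\ee^{-r_n}$, so for $|t|,|t'|\le w_n$
\begin{equation}
0\le\ip{f_{n,t}}{\omega f_{n,t'}}\le E_n .\label{en}
\end{equation}
Our state in the Fock space of $\hh_n$ is a superposition of boosted copies of this coherent cloud,
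\begin{equation}
\Psi_n=Z_n^{-1/2}\int_{-w_n}^{w_n}\DD t\,\gamma_n(t)\ket{f_{n,t}},\qquad\gamma_n(t)=\cos\frac{\pi t}{2w_n},\label{cat}
\end{equation}
where $Z_n$ normalizes it. It is annihilated by $J$.

All our estimates rest on the positivity of the overlaps (\ref{overlap}). It implies that
\begin{equation}
Z_n^{-1}\gamma_n(t)\gamma_n(t')\braket{f_{n,t}|f_{n,t'}}\DD t\,\DD t'
\end{equation}
is a probability measure, whose expectation we denote by $\EE_n$. If $\bra{f_{n,t}}O\ket{f_{n,t'}}=o(t,t')\braket{f_{n,t}|f_{n,t'}}$, then $\ip{\Psi_n}{O\Psi_n}=\EE_n\,o$. We need this for the energy, the field and the boost generator.

\textit{The energy.} Here $o=\ip{f_{n,t}}{\omega f_{n,t'}}$, so (\ref{en}) gives
\begin{equation}
\ip{\Psi_n}{P^0\Psi_n}\le E_n .\label{energy}
\end{equation}

\textit{The field.} For $h\in\hh_n$ put $\xi_n=\ip{f_{n,t}}h+\ip h{f_{n,t'}}$. Normal ordering gives
\begin{equation}
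\langle W(h)\rangle=\ee^{-\frac12\|h\|^2}\EE_n\ee^{i\xi_n},\qquad\langle\Phi(h)\rangle=\EE_n\xi_n,\qquad\langle\Phi(h)^2\rangle=\|h\|^2+\EE_n\xi_n^2 ,\label{moments}
\end{equation}
where the brackets refer to $\Psi_n$. By (\ref{en}),
\begin{equation}
|\xi_n|\le2E_n^{1/2}\|\omega^{-1/2}h\| .\label{xi}
\end{equation}
Let $c=2\re\ip h{f_n}$. Since $\EE_n\xi_n$ is real, the variance of $\Phi(h)$ is
\begin{align}
\|h\|^2+\EE_n(\xi_n-c)^2-\big(\EE_n\xi_n-c\big)^2&\le\|h\|^2+\sup|\xi_n-c|^2\nonumber\\
&\le(1+8\kappa\delta_n\rho_n^2)\|h\|^2\le\|\rho h\|^2 .\label{var}
\end{align}
The second line uses (\ref{shift}) and (\ref{n0}).

\textit{The boost generator.} We have $K\ket{f_{n,t}}=i\partial_t\ket{f_{n,t}}$, and $\gamma_n$ vanishes at the endpoints. Hence
\begin{equation}
K\Psi_n=-iZ_n^{-1/2}\int\DD t\,\gamma_n'(t)\ket{f_{n,t}}.
\end{equation}
The overlaps are real, so $\ip{\Psi_n}{K\Psi_n}$ is purely imaginary and must vanish. Define $G(t)=\int\DD t'\gamma_n(t')\braket{f_{n,t}|f_{n,t'}}$, which is positive and satisfies $\int\gamma_nG=Z_n$. The overlap depends only on $t-t'$, so $G'$ is given by the same integral with $\gamma_n$ replaced by $\gamma_n'$. Integrating by parts,
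\begin{equation}
Z_n\|K\Psi_n\|^2=\int\DD t\,\gamma_n'G'=-\frac\pi{2w_n}\big[G(w_n)+G(-w_n)\big]+\left(\frac\pi{2w_n}\right)^2Z_n .
\end{equation}
The boundary term is negative. We conclude that
\begin{equation}
\ip{\Psi_n}{K\Psi_n}=0,\qquad\|K\Psi_n\|\le\frac\pi{2w_n}.\label{boost}
\end{equation}
The coherent state $\ket{f_n}$ has $\langle K^2\rangle=2\kappa/\delta_n$, which is not summable over shells. The superposition replaces this by a summable quantity which does not depend on the charges.

\subsection{Assembling the shells}\label{s:prod}
Let $\cH_0$ be the product of the Fock spaces of the $\hh_n$ for $n\ge n_0$, with reference vectors $\Psi_n$, and of the Fock space of the region $L<2^{n_0}$, with the vacuum as reference vector. Let $\Omega$ be the product of the reference vectors. We now check (\ref{sumtest}) for each operator that we need.

For $h\in\cD$ let $h^{(n)}$ be its part in the $n$th shell, and put $b_n=\|\omega^{-1/2}h^{(n)}\|$. From $|\ee^{ix}-1-ix|\le x^2/2$, together with (\ref{moments}) and (\ref{xi}),
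\begin{equation}
\big|1-\langle W(h^{(n)})\rangle\big|\le2b_nE_n^{1/2}+\tfrac12\|h^{(n)}\|^2+2b_n^2E_n .\label{Wtest}
\end{equation}
This is summable by (\ref{sums}) and the Cauchy-Schwarz inequality. So $W_0(h)=\bigotimes_nW(h^{(n)})$ exists and obeys (\ref{weyl}). The same bound shows that it is strongly continuous in the norm $\|h\|+\|\omega^{-1/2}h\|$. The $W_0(h)$ with $h$ in a single factor act irreducibly on that factor, so $W_0$ is irreducible by Section \ref{s:itp}. Variances add in a product state, so (\ref{var}) proves (\ref{fluct}).

For translations and boosts, (\ref{energy}) and (\ref{boost}) give
\begin{equation}
\big|1-\langle\ee^{iP\cdot a}\rangle\big|\le(|a^0|+|\vec a|)E_n,\qquad\big|1-\langle\ee^{-itK}\rangle\big|\le\frac{\pi^2t^2}{8w_n^2},
\end{equation}
and rotations fix each $\Psi_n$. Both bounds are summable, locally uniformly in $a$ and $t$. The products therefore define a strongly continuous representation $U_0$ of $\LG\ltimes\RR^4$. It implements the action on $W_0$, because each partial product does. Its translations are limits of translations with spectrum in the closed forward cone, so they have the same property. This proves (i).

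In the state $\Omega$, the characteristic functions of $P^0$ and $K$ are products over shells. Each of these observables is thus distributed as a sum of independent variables, and
\begin{equation}
\ip\Omega{P^0\Omega}\le\sum_{n\ge n_0}E_n,\qquad\ip\Omega{K\Omega}=0,\qquad\|K\Omega\|^2\le\frac{\pi^2}4\sum_{n\ge n_0}w_n^{-2}.
\end{equation}
Both sums tend to zero as $n_0$ grows, which proves (iii).

Next consider the memory. Let $\EE$ be the product of the $\EE_n$, and let $\xi(h)=\sum_n\xi_n$. This sum converges uniformly by (\ref{xi}), and
\begin{equation}
\ip\Omega{W_0(h)\Omega}=\ee^{-\frac12\|h\|^2}\,\EE\,\ee^{i\xi(h)} .\label{state}
\end{equation}
Let $\mathcal R$ be the region $L\ge2^{n_0}$, $|y|\le L/2$. By (\ref{support}) and (\ref{n0}), each $f_{n,t}$ equals $m$ on the part of $\mathcal R$ in its shell. Elsewhere it differs from $m$ by at most $|m|$. For $h\in\cD_1$ we thus have, uniformly in all the integration variables,
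\begin{equation}
\big|\xi(h_s)-2\re\ip hm\big|\le2|m|\int_{\mathcal R^c}|h_s|\longrightarrow0\qquad(s\to\infty),\label{ximem}
\end{equation}
where we used that $h$ is integrable. This gives (\ref{meanmem}). For any $h'\in\cD$ we have $\ip{h'}{h_s}\to0$, so (\ref{state}) and (\ref{ximem}) also give
\begin{equation}
\ip\Omega{W_0(h_s+h')\Omega}\longrightarrow\ee^{-\frac12\|h\|^2}\ee^{2i\re\ip hm}\ip\Omega{W_0(h')\Omega}.
\end{equation}
By (\ref{weyl}), this is the statement (\ref{sharpmem}) between any two vectors of the form $W_0(h')\Omega$. These span a dense subspace, which proves (ii).

Finally, the number of photons with $L\le\ell$ involves finitely many shells. In each of them its symbol $o(t,t')$ is $\ip{f_{n,t}}{f_{n,t'}}$ restricted to $L\le\ell$. By (\ref{support}) the mean number per unit $L$ lies between $2\kappa(L-4r_n)$ and $2\kappa L$. Since $r_n/L\le\delta_n\to0$, integrating over $L$ proves (iv). This completes the proof of Result \ref{r:1}.

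\section{Pairwise celestial representations}\label{s:reps}
\subsection{Two charges}
We now move the sector $W_0$ around the celestial sphere. Let $\cH=L^2(X;\cH_0)$, and let the photon field act on it by
\begin{equation}
\big(\mathbf W(h)\psi\big)(x)=W_0\big(u(S_x^{-1})h\big)\psi(x).
\end{equation}
The fibre over $x=(z_1,z_2)$ is a sector with sharp memory $m_x=u(S_x)m$. This is the soft factor of two charges moving in the directions $z_1$ and $z_2$.

\begin{result}\label{r:2}
For each $\sigma\in\frac12\mathbb Z$ and $\triangle\in\RR$, the formulas
\begin{align}
\big(U[\Lambda]\psi\big)(\Lambda x)&=\left(\frac{\bar j_2}{|j_2|}\right)^{2\sigma}|j_2|^{2i\triangle}\,U_0(\Lambda_W)\,\psi(x),\label{law}\\
\big(U[a]\psi\big)(x)&=U_0(S_x^{-1}a)\,\psi(x)\label{lawa}
\end{align}
define a unitary, positive energy representation of the Poincar\'e group which implements its action on $\mathbf W$. The operators $U$ and $\mathbf W$ together are irreducible. Every implementation on $\cH$ is equivalent, by a unitary commuting with $\mathbf W$, to exactly one of these.
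\end{result}

Equations (\ref{law}) and (\ref{lawa}) define the representation induced from $U_0$ times the character (\ref{char}), so it is unitary and strongly continuous. The energy is positive because the forward cone is Lorentz invariant. The operators $\mathbf W$ transform correctly because $\Lambda_WS_x^{-1}=S_{\Lambda x}^{-1}\Lambda$.

To prove the remaining claims we find the commutant of $\mathbf W$. By (\ref{sharpmem}) and dominated convergence, $\mathbf W(h_s)$ converges weakly to a non-zero constant times the multiplication operator $\ee^{2i\re\ip h{m_x}}$, for every $h\in\cD_1$. The memory $m_x$ determines $x$, since its poles give the two directions and its sign gives their order. Countably many of these functions therefore separate the points of $X$, and they generate $L^\infty(X)$. It follows that an operator commuting with $\mathbf W$ acts fibre by fibre. In almost every fibre it commutes with $W_0$ on a countable dense set of test functions, so it is a scalar there. The commutant of $\mathbf W$ is thus exactly $L^\infty(X)$. An element which also commutes with $U$ is constant, by transitivity. This proves irreducibility.

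Any other implementation differs from the one with $\sigma=\triangle=0$ by unitaries in the commutant. These are phases, and the group law makes them a cocycle as in Section \ref{s:lg}. Conjugation by a unitary in the commutant multiplies the cocycle by $b(\gamma x)/b(x)$. By Mackey's theorem the equivalence classes are the characters of $\LG\ltimes\RR^4$. No non-zero four-vector is fixed by $\LG$, so these characters are trivial on $\RR^4$ and are exhausted by (\ref{char}). This proves Result \ref{r:2}. The origin of the labels is fixed by property (iii): in the fibre over $(0,\infty)$ the cloud $\Omega$ has angular momentum $\sigma$ and mean boost charge $\triangle$.

To include the matter particles, we tensor each fibre with their wavefunctions in the two energies $\omega_1,\omega_2$ and induce the product representation. The photon sector does not depend on these energies. The Mellin transform to the celestial basis can therefore be taken within a single sector, which gives the proposed product of two celestial states and one pairwise state.

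This step is not available for FK clouds. One can restore Poincar\'e covariance for them by defining the cutoff in the center of momentum frame of the pair. But then (\ref{FKbroken}) shows that different values of $\omega_1/\omega_2$ lie in inequivalent photon sectors, even at fixed directions. In our sectors only the directions are superselected, which is all that Gauss' law demands.

\subsection{Three or more charges}
Consider $N\ge3$ massless particles with distinct directions $x=(z_1,\dots,z_N)$, and with vanishing total electric and magnetic charge. Their soft factor is
\begin{equation}
m_x^\mu=\sum_ie_i\frac{p_i^\mu}{p_i\cdot k}+\star\sum_ig_i\frac{p_i^\mu}{p_i\cdot k},
\end{equation}
where $\star$ rotates the polarization by a right angle. It depends only on the directions.

\begin{result}\label{r:3}
There are coherent sectors of finite energy and sharp memory $m_x$, depending only on $x$, whose direct integral carries a unitary positive energy implementation of the Poincar\'e group. Any additional phase in the Lorentz transformation law which depends on $\Lambda$ and $x$, and which is trivial on a $2\pi$ rotation, can be removed by rephasing the states.
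\end{result}

Three directions have no common little group. Each configuration is therefore $\Lambda x_0$ for a unique Lorentz transformation $\Lambda$ and a unique $x_0$ whose first three points are $0,\infty,1$. For such an $x_0$, let $d(\hat k)$ be the angle between $\hat k$ and the nearest charge. The transverse part of $m^\mu_{x_0}$ is $O(1/(\omega d))$. Let $f_{x_0}$ equal $m_{x_0}$ for $\omega\le d(\hat k)$, and zero otherwise. Its energy is bounded by a constant times
\begin{equation}
\int\frac{\DD^2\hat k}{d^2}\int_0^d\DD\omega=\int\frac{\DD^2\hat k}d<\infty .
\end{equation}
The coherent sector of $f_{x_0}$ thus admits translations with positive energy \cite{Roepstorff}. This also follows from Section \ref{s:prod}, using shells in $\omega$ and a single coherent state in each shell. Its memory is sharp by dominated convergence. We set $f_{\Lambda x_0}=u(\Lambda)f_{x_0}$, induce from the translation subgroup along each orbit as in (\ref{law}) and (\ref{lawa}), and integrate over $x_0$. This gives the required representation.

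Now let $c(\Lambda,x)$ be an additional phase, and define $b(\Lambda x_0)=c(\Lambda,x_0)$. The group law gives $c(\Lambda,x)=b(\Lambda x)/b(x)$, which proves the last claim. For the pairwise boost factors this can be seen directly from
\begin{equation}
j_1^2=\frac{z_{12}z_{13}}{z_{23}}\cdot\frac{\Lambda z_2-\Lambda z_3}{(\Lambda z_1-\Lambda z_2)(\Lambda z_1-\Lambda z_3)} .
\end{equation}
Both the obstruction of Section \ref{s:nec} and the invariant boost weight thus belong to the case of exactly two charged directions. A third direction supplies a rest frame in which to place the cutoff.

\section{Comparison to earlier descriptions}\label{s:comp}
The phase in (\ref{law}) is the one derived from the little group in \cite{Lippstreu}. It now multiplies an operator on an actual photon cloud, its weight $\triangle$ is real, and no cutoff appears. We add four remarks.

(1) The proposal took the pairwise state to be an eigenstate of the boost and to have zero momentum. Neither property is compatible with sharp non-zero memory and positive energy. An eigenvector of $P^0$ gives the same expectation value to $W(h_s)$ and to $W((\ee^{i\omega\tau}h)_s)$, since these differ by a time translation. Letting $s\to\infty$ in (\ref{sharpmem}), and then $\tau\to\infty$, gives $\ee^{2i\re\ip hm}=1$ for all $h\in\cD_0$. This would force $m=0$. An eigenvector of $K$ has a momentum distribution which is invariant under $P^0\pm P^3\to\ee^{\pm t}(P^0\pm P^3)$. It would then be an eigenvector of $P^0$ with eigenvalue zero. So the operator $U_0$ in (\ref{law}) cannot be dropped. Property (iii) says that both idealizations can be approached as closely as one likes.

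(2) In \cite{Lippstreu} the law was subsequently symmetrized, with $|j_2|^{2i\triangle}$ replaced by $|j_1j_2|^{i\triangle}$. However $j_1j_2=z_{12}/(\Lambda z_1-\Lambda z_2)$. The symmetric factor is therefore removed by rephasing the states with $|z_{12}|^{-i\triangle}$, and it corresponds to the trivial character. The non-trivial law is equivalent to the antisymmetric factor $|j_2/j_1|^{i\triangle}$. When the matter particles are included, it amounts to opposite imaginary shifts of their two conformal dimensions.

(3) The standard FK cloud, with $\omega\le1$ and $k_T\ge\ee^{-\ell}$, contains $2\kappa\int_0^\ell\DD L\operatorname{arccosh}\ee^L\sim\kappa\ell^2$ photons. Half of this number is the Sudakov exponent in its overlap with the vacuum. By property (iv) our cloud has the same leading photon number. In fact (\ref{support}) shows that it is exactly coherent, with Weinberg's amplitude, on all but a vanishing fraction of the Lund triangle. What it removes is the divergent width (\ref{width}).

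(4) Finite energy does not contradict \cite{PSW,PS}, where fall-off conditions in retarded time are imposed at all angles. In our cloud the largest frequency present at rapidity $y$ tends to zero as $|y|\to\infty$. The radiation close to the charges is thus spread over an unbounded range of retarded times. We do not claim that our states satisfy the regularity conditions at null infinity used in those works.

Two questions remain open.

(1) Our results concern the asymptotic states, with a free photon field and fixed charges. We have not constructed an $S$-matrix between them. In particular, a finite energy cloud of this kind contains no hard collinear photons, so it cannot be expected to cancel the hard collinear divergences by itself. Correspondingly, we classify the allowed values of $\triangle$ but do not derive one from the dynamics.

(2) The proof of Result \ref{r:1} uses only that boosts and rotations act by shifts and that the memory is constant. It therefore applies unchanged to gravitons whose memory is invariant under $\LG$. The gravitational soft factor of two massless particles is not of this form, as it depends on their energies. Our construction thus does not supply a gravitational pairwise boost weight.

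To summarize: the pairwise boost of two massless charges is broken in every coherent photon sector which has their memory and admits time translations. It can be restored, with the memory kept sharp, precisely when the fluctuations of the cloud are allowed to grow as in (\ref{criterion}). The pairwise celestial states then exist as unitary representations and transform according to (\ref{law}).

\begin{thebibliography}{99}\small
\bibitem{Zwanziger} D.~Zwanziger, \textit{Angular distributions and a selection rule in charge-pole reactions}, Phys. Rev. D 6 (1972) 458.
\bibitem{Lippstreu} L.~Lippstreu, \textit{Zwanziger's pairwise little group on the celestial sphere}, arXiv:2106.00084.
\bibitem{APRS} N.~Arkani-Hamed, M.~Pate, A.-M.~Raclariu and A.~Strominger, \textit{Celestial amplitudes from UV to IR}, arXiv:2012.04208.
\bibitem{Csaki1} C.~Cs\'aki et al., \textit{Scattering amplitudes for monopoles: pairwise little group and pairwise helicity}, arXiv:2009.14213.
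\bibitem{Csaki2} C.~Cs\'aki et al., \textit{Completing the multi-particle representations of the Poincar\'e group}, arXiv:2010.13794.
\bibitem{Csaki3} C.~Cs\'aki, Z.-Y.~Dong, O.~Telem, J.~Terning and S.~Yankielowicz, \textit{Dressed vs. pairwise states, and the geometric phase of monopoles and charges}, arXiv:2209.03369.
\bibitem{MoulandTong} R.~Mouland and D.~Tong, \textit{On the Hilbert space of dyons}, arXiv:2401.01924.
\bibitem{AA} F.~Alessio and M.~Arzano, \textit{A new pairwise boost quantum number from celestial states}, arXiv:2403.03760.
\bibitem{GrallaLobo} S.~E.~Gralla and K.~Lobo, \textit{Electromagnetic scoot}, arXiv:2112.01729.
\bibitem{DH} L.~Donnay and Y.~Herfray, \textit{Infrared physics of QED and gravity from representation theory}, arXiv:2603.06297.
\bibitem{BMMOP} J.~Bosma, J.~A.~Mann, C.~Marteau, B.~Oblak and M.~Petropoulos, \textit{Dressed states call for logarithmic asymptotic symmetries}, arXiv:2607.16179.
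\bibitem{Chung} V.~Chung, \textit{Infrared divergence in quantum electrodynamics}, Phys. Rev. 140 (1965) B1110.
\bibitem{Kibble} T.~W.~B.~Kibble, \textit{Coherent soft-photon states and infrared divergences. I}, J. Math. Phys. 9 (1968) 315.
\bibitem{FK} P.~P.~Kulish and L.~D.~Faddeev, \textit{Asymptotic conditions and infrared divergences in quantum electrodynamics}, Theor. Math. Phys. 4 (1970) 745.
\bibitem{Roepstorff} G.~Roepstorff, \textit{Coherent photon states and spectral condition}, Commun. Math. Phys. 19 (1970) 301.
\bibitem{FMS} J.~Fr\"ohlich, G.~Morchio and F.~Strocchi, \textit{Infrared problem and spontaneous breaking of the Lorentz group in QED}, Phys. Lett. B 89 (1979) 61.
\bibitem{Buchholz} D.~Buchholz, \textit{Gauss' law and the infraparticle problem}, Phys. Lett. B 174 (1986) 331.
\bibitem{BSW} P.~Basarab-Horwath, R.~F.~Streater and J.~Wright, \textit{Lorentz covariance and kinetic charge}, Commun. Math. Phys. 68 (1979) 195.
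\bibitem{PSW} K.~Prabhu, G.~Satishchandran and R.~M.~Wald, \textit{Infrared finite scattering theory in quantum field theory and quantum gravity}, arXiv:2203.14334.
\bibitem{PS} K.~Prabhu and G.~Satishchandran, \textit{Infrared finite scattering theory: scattering states and representations of the BMS group}, arXiv:2402.00102.
\bibitem{KPR} K.~Kraus, L.~Polley and G.~Reents, \textit{Models for infrared dynamics. I. Classical currents}, Ann. Inst. H. Poincar\'e A 26 (1977) 109.
\bibitem{Kunhardt} W.~Kunhardt, \textit{On infravacua and the localisation of sectors}, arXiv:math-ph/9806003.
\bibitem{CD} D.~Cadamuro and W.~Dybalski, \textit{Relative normalizers of automorphism groups, infravacua and the problem of velocity superselection in QED}, arXiv:1807.07919.
\bibitem{Folner} E.~F\o lner, \textit{On groups with full Banach mean value}, Math. Scand. 3 (1955) 243.
\bibitem{MW} N.~D.~Mermin and H.~Wagner, Phys. Rev. Lett. 17 (1966) 1133.
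\bibitem{Lund} B.~Andersson, G.~Gustafson, L.~L\"onnblad and U.~Pettersson, \textit{Coherence effects in deep inelastic scattering}, Z. Phys. C 43 (1989) 625.
\bibitem{Weinberg} S.~Weinberg, \textit{Infrared photons and gravitons}, Phys. Rev. 140 (1965) B516.
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, \textit{Back-to-back jets in QCD}, Nucl. Phys. B 193 (1981) 381.
\bibitem{vN} J.~von Neumann, \textit{On infinite direct products}, Compositio Math. 6 (1939) 1.
\bibitem{Mackey} G.~W.~Mackey, \textit{Imprimitivity for representations of locally compact groups I}, Proc. Natl. Acad. Sci. 35 (1949) 537.
\bibitem{Varadarajan} V.~S.~Varadarajan, \textit{Geometry of Quantum Theory}, 2nd ed., Springer (1985), Chapters V and VI.
\end{thebibliography}

\end{document}
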